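# Convex polynomial approximation on convex bodies: Jackson's theorem of order two, and its failure beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every continuous convex function on an arbitrary convex body in $\mathbb R^d$ can be approximated by polynomials of degree $n$, convex on $\mathbb R^d$, with error bounded by the second modulus of smoothness. The constant depends only on $d$. For $d\ge2$ this was known only for the Euclidean ball. In contrast with the univariate theory, order two is optimal. The third-modulus estimate fails for every $d\ge2$, and for $d\ge4$ the rate $n^{-r}$ fails in $C^r$ for every $r>2$.

## 1. Introduction

Let $K\subset\mathbb R^d$ be a convex body, $B$ the closed unit ball, and $\mathcal P_n$ the polynomials of total degree at most $n$. Write $\|\cdot\|_K$ for the uniform norm and $\omega_k(f,t;K)$ for the usual $k$th modulus of smoothness. For convex $f\in C(K)$ put
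$$E_n^c(f;K)=\inf\{\|f-P\|_K:\ P\in\mathcal P_n\text{ is convex on }K\}.$$
For real $r>0$, $C^r(K)$ denotes the restrictions to $K$ of $C^r$ functions on $\mathbb R^d$ (Hölder classes when $r\notin\mathbb N$).

**Known results.**

* On an interval, Shvedov [9] proved $E_n^c(f)\le C\omega_2(f,1/n)$. Hu, Leviatan and Yu [4] and Kopotun [6] replaced $\omega_2$ by $\omega_3$. Moreover, $E_n^c(f)=O(n^{-r})$ for all convex $f\in C^r$ and all $r>0$; see [7].
* On general convex bodies, the best known Jackson estimate is Shvedov's [10], in terms of the first modulus.
* Bondarenko, Prymak and Shevchuk [1] recently proved the bound $C_d\,\omega_2(f,1/n;B)$ on the Euclidean ball, with polynomials convex on $\mathbb R^d$. Their proof uses a convolution on the sphere $S^{d+1}$ and is specific to the ball.

**New results.** We extend the theorem of [1] to all convex bodies, with a constant independent of the body. Let $\Delta_u^2f(x)=f(x+u)-2f(x)+f(x-u)$, and define the affine-invariant modulus
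$$\omega_2^K(f,t)=\sup\{|\Delta^2_uf(x)|:\ x\pm u\in K,\ u\in t(K-K)\}.$$

**Theorem 1.** *For every convex body $K\subset\mathbb R^d$, every convex $f\in C(K)$ and every $n\ge1$, there is $P\in\mathcal P_n$, convex on $\mathbb R^d$, such that*
$$\|f-P\|_K\le C_d\,\omega_2^K(f,1/n)\le C_d\,\omega_2(f,n^{-1}\operatorname{diam}K;K).$$
*The constant $C_d$ depends only on $d$.*

The order of the modulus cannot be raised, even on the ball and even with a constant depending on $f$.

**Theorem 2.** *Let $d\ge2$. On every convex body $K\subset\mathbb R^d$ there is a convex $f\in C^2(K)$ such that, for infinitely many $n$,*
$$E_n^c(f;K)>\frac{n^{1/3}}{\log n}\,\omega_3(f,1/n;K).$$

**Theorem 3.** *Let $d\ge4$ and $r>2$, or let $d=3$ and $r>4$. There is $\sigma(r)>0$ such that on every convex body $K\subset\mathbb R^d$ some convex $f\in C^r(K)$ satisfies*
$$E_n^c(f;K)\ge n^{-r+\sigma(r)}$$
*for infinitely many $n$. One can take $\sigma(r)\to2$ as $r\to\infty$.*

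Thus, for $d\ge4$, **the Jackson rate $O(n^{-r})$ holds for all convex $f\in C^r(K)$ if and only if $r\le2$.** The limit $2$ in Theorem 3 is best possible: approximating $f$ in $C^2$ and adding $Cn^{2-r}|x|^2$ always gives $E_n^c(f;K)=O(n^{2-r})$. We do not decide whether the rate $n^{-r}$ holds for $d=2$, $r>2$, or for $d=3$, $2<r\le4$.

To prove Theorem 1, we extend $f$ slightly beyond $K$ (§2). We then average it against a band-limited kernel that is flattened in the directions normal to the nearby boundary (§§3–4). A bounded convex correction makes the average convex, and the result is extremely close to a polynomial of degree $O(n)$ (§5).

We use the following classical facts.

* **Jackson.** On a fixed cube, the distance from $w$ to $\mathcal P_n$ is at most $C_mn^{-m}\|w\|_{C^m}$.
* **Markov** [11]. If $B\subset K$ and $p\in\mathcal P_N$, then $\|\nabla p\|_K\le CN^2\|p\|_K$.
* **Bernstein.** If $p\in\mathcal P_n$ is bounded by $1$ on a cube of side $L$, its derivatives of order $m$ are bounded by $C_m(n/L)^m$ on the concentric cube of side $L/2$.
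* **Chebyshev.** A polynomial of degree at most $N$, bounded by $1$ on $[-1,1]$, is bounded by $T_N(t)$ at $t\ge1$. Here $T_N,U_N$ are the Chebyshev polynomials.
* **Glaeser** [3]. If $w\ge0$ is $C^2$ on $\mathbb R^l$, then $|\nabla w|^2\le2w\sup\|D^2w\|$.

## 2. Normalization and extension

By John's theorem and affine invariance, in §§2–6 we assume
$$B\subset K\subset dB.$$
Then $\omega_2(f,t;K)\le\omega_2^K(f,t)$. In these sections constants depend only on $d$ and on displayed subscripts, and $n$ is large in terms of $d$.

Call a convex $f\in C(K)$ *normalized* if
$$f\ge0=f(0),\qquad \omega_2(f,1/n;K)\le1.$$
The scaling inequality $\omega_2(f,kt;K)\le k^2\omega_2(f,t;K)$, $k\in\mathbb N$, then gives, for every $n\ge1$,
$$\omega_2(f,t;K)\le(1+nt)^2,\qquad \|f\|_K\le d^2n^2.\tag{1}$$
For the second bound we argue as in [5]. If $x\in K$, then $f(x/d)\le\Delta^2_{x/d}f(0)\le n^2$, and the sequence $f(jx/d)$, $0\le j\le d$, has second differences at most $n^2$.

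**Lemma 4.** *There is $c>0$ such that the following holds with $\tau=c/(n\log n)$. For every normalized $f$ there is a convex $F$ on $\mathbb R^d$, with $F\ge0=F(0)$ and Lipschitz constant at most $Cn^3$, such that*
$$\|f-F\|_K\le C,\qquad \omega_2\big(F,1/n;(1+\tau)K\big)\le C.$$

*Proof.* Put $h=1/n$. For $z\in(1+2h)^{-1}K$ choose an affine function $L_z$ supporting $f$ at $z$, with $L_0=0$. Let $F=\sup_zL_z$. Since $z+hB\subset K$, (1) gives $|\nabla L_z|\le d^2n^3$.

Fix $z$ and put $g=f-L_z\ge0$. Since $g(z)=0$, (1) gives
$$g((1+2h)z)+g((1-2h)z)\le C.\tag{2}$$
In particular, $f-C\le F\le f$ on $K$.

Fix also $x\in K$. On the triangle $t,s\ge0$, $t+s\le1$, put $\Gamma(t,s)=g((1-t-s)x+tz)$. This function is convex and nonnegative. Its second differences in either variable, with step at most $h$, are at most $C$. Let $t_k=2^{-k}(\frac12-h)$. By (2),
$$\Gamma(t_0,h)\le\tfrac12\Gamma(0,0)+\tfrac12\Gamma(1-2h,2h)\le g(x)+C.$$
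Since $\Gamma(t_k,2h)\le2\Gamma(t_k,h)+C$, we also have
$$\Gamma(t_{k+1},h)\le\tfrac12\Gamma(0,0)+\tfrac12\Gamma(t_k,2h)\le\Gamma(t_k,h)+g(x)+C.$$
For $k=\lceil\log_2n\rceil$ we have $t_k\le h$, so $\Gamma(0,h)\le2\Gamma(t_k,h)+C$. Hence
$$g((1-h)x)\le C_1\log n\,(g(x)+1).$$

Put $\eta=1/(C_1\log n)$, $\tau=\eta h$, and $\tilde f(x)=(1+\eta)f(x)-\eta f((1-h)x)$. Then
$$L_z((1+\tau)x)=\tilde f(x)-(1+\eta)g(x)+\eta g((1-h)x)\le\tilde f(x)+1.$$
Thus $F((1+\tau)x)\le\tilde f(x)+1$. Conversely, convexity gives
$$F((1+\tau)x)\ge(1+\eta)F(x)-\eta F((1-h)x)\ge\tilde f(x)-C.$$
Since $\omega_2(\tilde f,1/n;K)\le3$, the lemma follows. ∎

## 3. A matrix field adapted to the boundary

Set
$$\delta=n^{-1/10},\qquad\kappa=\delta^{2^{-d}}\ge\sqrt\delta.$$
Let $h_K$ be the support function of $K$. For unit vectors $\xi$ put
$$\ell_\xi(x)=h_K(\xi)-\xi\cdot x+2\delta.$$
For $x\in K$ define a norm on symmetric matrices by
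$$\|A\|_x=\|A\|+\kappa^{-1}\sup\{|A\xi|:\ \ell_\xi(x)\le3\delta\},$$
where $\|A\|$ is the operator norm and $\sup\emptyset=0$.

**Lemma 5.** *There are a smooth symmetric matrix field $S$ and a smooth convex function $\psi$ on $\mathbb R^d$ with the following properties.*

(a) *$\kappa I\le S\le2I$ and $\|\partial^\beta S\|\le C_\beta\delta^{-|\beta|}$. Also $|\partial^\beta\psi|\le C_\beta\delta^{-2-|\beta|}$ on $[-d,d]^d$.*

(b) *For $x\in K$ and $u\in\mathbb R^d$,*
$$0\le\psi(x)\le C,\qquad\|S(x)\|_x\le5,\qquad\|D_u^2S(x)\|_x\le D_u^2\psi(x).$$

(c) *If $x\in K$ and $|\xi\cdot v|\le\sqrt{\ell_\xi(x)}$ for all unit $\xi$, then $|S(x)^{-1}v|\le C$.*

The vectors $v$ in (c) describe the local resolution of polynomials on $K$, in the spirit of Dubiner [2].

*Proof.* **Step 1: frames.** Let $\Omega=\{x:\operatorname{dist}(x,K)<2\delta\}$. All $\ell_\xi$ are positive on $\Omega$. Put $\kappa_k=\kappa^{2^{k-1}-1}$, so that
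$$\kappa_1=1,\qquad\kappa_{k+1}=\kappa\kappa_k^2,\qquad\kappa\kappa_d=\sqrt\delta.$$
A *$k$-frame* is a tuple $X=(\xi_1,\dots,\xi_k)$ of unit vectors with $|\xi_1\wedge\dots\wedge\xi_k|\ge\kappa_k$. Let $\Pi_X$ be the orthogonal projection onto its span. By Cramer's rule, a unit vector in this span has coefficients of size at most $1/\kappa_k$ in the basis $X$. Define the convex functions
$$g_X=\Big(2-\frac1{4^k\delta}\sum_{i=1}^k\ell_{\xi_i}\Big)_+,\qquad G_k=\sup_{k\text{-frames }X}g_X,\qquad G_{d+1}=0.$$

Suppose $x\in\Omega$, $G_{k+1}(x)<1$, and $g_X(x)>0$ for a $k$-frame $X$. Then
$$\ell_\xi(x)\le2\cdot4^k\delta\quad\Longrightarrow\quad|\xi-\Pi_X\xi|\le\kappa\kappa_k.\tag{3}$$
Otherwise $(X,\xi)$ would be a $(k+1)$-frame with $g_{(X,\xi)}(x)\ge1$.

If $Y$ is another $k$-frame with $g_Y(x)>0$, then (3) applies to each vector of $Y$. Hence $\|(I-\Pi_X)\Pi_Y\|\le d\kappa$. The same holds with $X$ and $Y$ interchanged, so
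$$\|\Pi_X-\Pi_Y\|\le2d\kappa.\tag{4}$$

**Step 2: a partition of unity.** For each $1\le k\le d$ take a maximal $\kappa$-separated set of orthogonal projections of rank $k$. By volume comparison and greedy colouring, it splits into at most $C$ classes, in each of which mutual distances exceed $(2d+2)\kappa$. For $\Pi$ in this set let
$$g_\Pi=\sup\{g_X:\ X\text{ a $k$-frame},\ \|\Pi_X-\Pi\|\le\kappa\}.$$
List all the classes as $\mathcal C_1,\dots,\mathcal C_J$ in order of nonincreasing rank, so $J\le C$. Put $H_i=\max_{\Pi\in\mathcal C_i}g_\Pi$. Each $H_i$ is convex and nonnegative, and $H_i\le2$ on $\Omega$. The function $G_k$ is the maximum of the $H_i$ of rank $k$.

Fix a smooth $\theta:\mathbb R\to[0,1]$, equal to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. The functions
$$W_0=\prod_{j=1}^J(1-\theta(H_j)),\qquad W_i=\theta(H_i)\prod_{j<i}(1-\theta(H_j))\quad(1\le i\le J)$$
sum to $1$. Write $W_i=\Theta_i(H_1,\dots,H_J)$. For large $C_2$, the functions $C_2\sum_j(1+t_j)^2\pm\Theta_i(t)$ are convex on $[0,\infty)^J$ and nondecreasing in each variable. Hence $\psi_0\pm W_i$ is convex, where $\psi_0=C_2\sum_j(1+H_j)^2$. Thus $|D_u^2W_i|\le D_u^2\psi_0$ as measures.

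Suppose $\mathcal C_i$ has rank $k$. On $\operatorname{supp}W_i$ we have $H_i\ge1/3$ and $G_{k+1}\le2/3$. So $\Omega\cap\operatorname{supp}W_i$ is covered by the open sets
$$O_\Pi=\Omega\cap\{g_\Pi>0,\ G_{k+1}<1\},\qquad\Pi\in\mathcal C_i.$$
By (4), these sets are pairwise disjoint. Put $\chi_\Pi=W_i\mathbf 1_{O_\Pi}$, and put $\chi_0=W_0$ for the zero projection. These functions form a continuous partition of unity on $\Omega$. By disjointness,
$$\sum_\Pi|D_u^2\chi_\Pi|=\sum_{i=0}^J|D_u^2W_i|\le(J+1)D_u^2\psi_0\quad\text{on }\Omega.\tag{5}$$

**Step 3: the field.** Let $S_\Pi=(1+\kappa)I-\Pi$. Define $\widetilde S=\sum_\Pi\chi_\Pi S_\Pi$ on $\Omega$ and $\widetilde S=I$ elsewhere. With a standard mollifier $\varphi$ supported in $\delta B$, put
$$S=\widetilde S*\varphi,\qquad\psi=5(J+1)\,\psi_0*\varphi.$$
Part (a) and the bound $0\le\psi\le C$ on $K$ are immediate.

Fix $x\in K$. Only those $\Pi$ for which $\operatorname{supp}\chi_\Pi$ contains a point $x'\in x+\delta B$ contribute to $S(x)$ and $D_u^2S(x)$. We claim that for these $\Pi$, and for $v$ as in (c),
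$$\|S_\Pi\|_x\le5,\qquad|\Pi v|\le C\kappa.\tag{6}$$

If $\Pi=0$, then $G_1(x')<1$. Hence $\ell_\xi(x)>3\delta$ for all $\xi$, and (6) is clear.

If $\Pi$ has rank $k\ge1$, then $G_{k+1}(x')<1$, and some $k$-frame $X$ satisfies $g_X(x')>0$ and $\|\Pi_X-\Pi\|\le\kappa$. Whenever $\ell_\xi(x)\le3\delta$, (3) at $x'$ gives $|S_\Pi\xi|\le3\kappa$. This proves the first bound. Next, $|v|\le C$, and $|\xi_i\cdot v|\le C\sqrt\delta$ for the vectors $\xi_i$ of $X$. Therefore $|\Pi_Xv|\le C\sqrt\delta/\kappa_k\le C\kappa$, which proves the second bound.

Now (b) follows from (5) and (6). Also $|(1+\kappa)v-S(x)v|\le C\kappa$ by (6). Applying $S(x)^{-1}$, whose norm is at most $1/\kappa$, gives (c). ∎

## 4. Smoothing

Fix an even nonnegative Schwartz function $\phi$ of integral one, of the form
$$\phi(w)=\int_Be^{i\eta\cdot w}m(\eta)\,d\eta$$
with $m$ bounded. For instance, take a normalized square of the Fourier transform of a real even bump function supported in $\frac12B$. With $F$ from Lemma 4 and $A$ symmetric, define
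$$G(x,A)=\int F(x+Aw/n)\,\phi(w)\,dw,\qquad g(x)=G(x,S(x)).$$
The function $G$ is jointly convex in $(x,A)$. A change of variables shows that $G$ is smooth where $A$ is invertible, and that
$$g(x)=n^d\det S(x)^{-1}\int F(z)\,\phi\big(nS(x)^{-1}(z-x)\big)\,dz.\tag{7}$$

**Lemma 6.** *We have $\|g-F\|_K\le C$ and $\|D^3g\|_K\le n^C$. For some constant $C_3$, the function $g+C_3\psi$ is convex on $K$.*

*Proof.* The derivative bound follows by differentiating (7), using Lemma 5(a) and $0\le F(z)\le Cn^3|z|$.

Let $x\in K$, $\|A\|_x\le6$ and $|w|\le\kappa^{-1/2}$.

* If $\ell_\xi(x)\le3\delta$, then $|\xi\cdot Aw|/n\le6\sqrt\kappa/n\le\tau\le\tau h_K(\xi)$, because $\kappa$ is a negative power of $n$.
* If $\ell_\xi(x)>3\delta$, then $|\xi\cdot Aw|/n\le\delta<h_K(\xi)-\xi\cdot x$.

Hence $x\pm Aw/n\in(1+\tau)K$. Since $\phi$ is even, Lemma 4 gives
$$\begin{aligned}0\le G(x,A)-F(x)&=\tfrac12\int\Delta^2_{Aw/n}F(x)\,\phi(w)\,dw\\&\le C\int(1+|w|)^2\phi\,dw+Cn^3\int_{|w|>\kappa^{-1/2}}|w|\,\phi\,dw\le C_3.\end{aligned}\tag{8}$$
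Taking $A=S(x)$ bounds $g-F$.

Let $\mathcal L$ be the differential of $G(x,\cdot)$ at $S(x)$. For $\|A\|_x\le1$, convexity and (8) give
$$\mathcal L(A)\ge G(x,S(x))-G(x,S(x)-A)\ge-C_3.$$
By the chain rule, $D_u^2g(x)$ is the sum of $\mathcal L(D_u^2S(x))$ and the second derivative of $G$ in the direction $(u,D_uS(x))$. The latter is nonnegative. So Lemma 5(b) gives
$$D_u^2g(x)\ge-C_3\|D_u^2S(x)\|_x\ge-C_3D_u^2\psi(x).\qquad∎$$

## 5. Passing to polynomials

Let $\mathcal E(w)$ be the distance in $C(K)$ from $w$ to the complex polynomials of degree at most $C_4n$, where $C_4$ is a large constant. This is a seminorm. Call a quantity *negligible* if it is at most $C_Mn^{-M}$ for every $M$.

**Lemma 7.** *$\mathcal E(g)$ and $\mathcal E(\psi)$ are negligible.*

*Proof.* For $\psi$ this follows from Jackson's theorem and Lemma 5(a).

Put $\rho=n^{-3/4}$, so that
$$\rho\le\delta^2,\qquad n\rho^2\le\delta^2.\tag{9}$$
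Fix $x_0\in K$ and let $B_0=x_0+\rho B$. Call a smooth function $b$ *slow* if $|\partial^\beta b|\le C_\beta\rho^{-|\beta|}$ on $B_0$ for all $\beta$. An *amplitude* is a slow function in $C^\infty(\mathbb R^d)$ supported in $B_0$.

Products of slow functions are slow. If $\Phi$ is real and satisfies these bounds for $|\beta|\ge1$, then $e^{i\Phi}$ is slow. Since $n\rho=n^{1/4}$, Jackson's theorem shows that every amplitude is at negligible distance on $K$ from the polynomials of degree $n$.

**Step 1.** *If $b$ is an amplitude and $\zeta=-S(x_0)^{-1}\eta$ with $|\eta|\le1$, then $\mathcal E(be^{in\zeta\cdot x})$ is negligible.*

By Lemma 5(c), $|\zeta\cdot v|\le C$ for $v$ in the polar of the compact set $\{\pm\xi/\sqrt{\ell_\xi(x_0)}:|\xi|=1\}$. The bipolar and Carathéodory theorems give
$$\zeta=\sum_{j=0}^d\frac{t_j\xi_j}{\sqrt{\ell_j(x_0)}},\qquad|t_j|\le C,\qquad\ell_j:=\ell_{\xi_j}.$$
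On $K\cup B_0$ we have $\delta\le\ell_j\le2d+1$. There, put $\vartheta_j=\arccos(1-\ell_j/(2d+1))$. Then
$$\nabla\vartheta_j=-\frac{\xi_j}{\sqrt{\ell_j(4d+2-\ell_j)}},\qquad|\partial^\beta\vartheta_j|\le C_\beta\delta^{-|\beta|}.$$
By rounding, choose integers $|k_j|\le Cn$ such that $\Phi=n\zeta\cdot x-\sum_jk_j\vartheta_j$ satisfies $|\nabla\Phi(x_0)|\le C\delta^{-1/2}$. By (9), on $B_0$,
$$|\partial^\beta\Phi|\le C_\beta n\delta^{-|\beta|}\le C_\beta\rho^{-|\beta|}\qquad(|\beta|\ge2),$$
and hence also $|\nabla\Phi|\le C/\rho$. So $be^{in\zeta\cdot x}$ is an amplitude times $\prod_je^{ik_j\vartheta_j}$.

For $k\ge1$,
$$e^{\pm ik\vartheta_j}=T_k(\cos\vartheta_j)\pm i\sin\vartheta_j\,U_{k-1}(\cos\vartheta_j).$$
Here $\cos\vartheta_j$ is affine and $\sin\vartheta_j$ is slow. Thus $be^{in\zeta\cdot x}$ is a sum of at most $2^{d+1}$ terms. Each is an amplitude times a polynomial of degree at most $Cn$ that is bounded by $(Cn)^{d+1}$ on $K$. Approximating the amplitudes proves Step 1.

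**Step 2.** By a lattice partition of unity, the function $1$ on $K$ is a sum of at most $Cn^d$ amplitudes with centres in $K$. It therefore suffices to show that $\mathcal E(bg)$ is negligible for one amplitude $b$.

Let $x\in B_0$. The part $|z-x_0|>2\rho$ of (7) is negligible, since there $|nS(x)^{-1}(z-x)|\ge n^{1/4}/2$. The remaining part of $bg$ equals
$$\Big(\frac n\kappa\Big)^d\int_{|z-x_0|\le2\rho}\int_BF(z)\,m(\eta)\,e^{-in\zeta\cdot z}\;b_{z,\eta}(x)\,e^{in\zeta\cdot x}\,d\eta\,dz,$$
where $\zeta=-S(x_0)^{-1}\eta$ and
$$b_{z,\eta}=b\,\det(\kappa S^{-1})\,e^{i\Phi_{z,\eta}},\qquad\Phi_{z,\eta}(x)=n\eta\cdot\big(S(x)^{-1}-S(x_0)^{-1}\big)(z-x).$$
For $|\beta|\ge1$, Lemma 5(a) gives
$$\|\partial^\beta S^{-1}\|\le C_\beta\kappa^{-1}(\kappa\delta)^{-|\beta|}\le C_\beta\delta^{-2|\beta|}.$$
By (9), $\det(\kappa S^{-1})$ is slow, and on $B_0$
$$|\partial^\beta\Phi_{z,\eta}|\le C_\beta n\delta^{-2}\rho^{2-|\beta|}\le C_\beta\rho^{-|\beta|}.$$
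So the $b_{z,\eta}$ are amplitudes, uniformly in $z$ and $\eta$. The total weight of the integral is at most $n^C$, and Step 1 finishes the proof. ∎

**Proposition 8.** *For every normalized $f$ there is a polynomial $p$ of degree at most $Cn$, convex on $K$, with $\|f-p\|_K\le C$.*

*Proof.* By Lemma 7 there is a real polynomial $p_0$ of degree at most $C_4n$ such that $e=g+C_3\psi-p_0$ has negligible norm on $K$. Lemmas 5 and 6, (1) and Markov's inequality give $\|D^3e\|_K\le n^{C_5}$.

For $x\in K$ and $0<t\le1$, compare $e$ with its quadratic Taylor polynomial at $x$ on the ball $(1-t)x+tB\subset K$. This gives
$$\|D^2e(x)\|\le C\big(t^{-2}\|e\|_K+t\|D^3e\|_K\big).$$
Taking $t=n^{-C_5}$ shows that $\|D^2e\|_K\le C$. By Lemma 6, $p=p_0+C|x|^2$ is convex on $K$. The error bound follows from Lemmas 4–6. ∎

## 6. Proof of Theorem 1

We obtain global convexity by adding a polynomial that is small on $K$ and very convex outside it. This strategy comes from [10, 8, 1], where the added polynomial is radial. We use an average of ridge polynomials instead.

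Let $f$ be normalized. Apply Proposition 8 to a constant multiple of $x\mapsto F((1+\tau)x)$, and rescale. We obtain $p\in\mathcal P_N$, with $n\le N\le Cn$, that is convex on $(1+\tau)K$ and satisfies $\|f-p\|_K\le C$.

Let $R''=T_{2dN}^2$ and $R(0)=R'(0)=0$. With $K^\circ$ the polar body, define
$$q(x)=\int_{K^\circ}R\Big(1+\frac{\xi\cdot x-1}{d}\Big)\,d\xi.$$
This polynomial is convex on $\mathbb R^d$ and has degree at most $Cn$. Since $d^{-1}B\subset K^\circ\subset B$, the argument of $R$ lies in $[-1,1]$ when $x\in K$. So $\|q\|_K\le C$.

Let $x=(1+s)x'$ with $x'\in\partial K$ and $s\ge\tau$, and let $|u|=1$. By (1), Markov's inequality, and Chebyshev's inequality for the segment $[0,x']$,
$$|D_u^2p(x)|\le Cn^6\,T_N(1+2s).$$
Choose $\xi_0\in K^\circ$ with $\xi_0\cdot x'=1$. The ball $(1-\frac\tau8)\xi_0+\frac\tau{8d}B$ lies in $K^\circ$, and on it
$$\xi\cdot x\ge(1-\tau/4)(1+s)\ge1+s/2.$$
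Since $T_{2dN}=T_N\circ T_{2d}$ and $T_{2d}(1+\frac s{2d})\ge1+2s$, we get
$$D_u^2q(x)\ge c\,\tau^{d+2}\,T_N(1+2s)^2.$$
Finally, $T_N(1+2s)\ge\frac12(1+2\sqrt\tau)^n$, which grows faster than every power of $n$. So for large $n$ the polynomial $p+q$ is convex on $\mathbb R^d$, and $\|f-p-q\|_K\le C$.

A general convex $f$ becomes normalized after subtracting an affine function that supports it at $0$ and dividing by $\omega_2(f,1/n;K)$. If this modulus vanishes, $f$ is affine. We have therefore achieved the error $C\omega_2(f,1/n;K)$ with degree at most $C_6n$, for all $n\ge n_0(d)$.

Replacing $n$ by $\lfloor n/C_6\rfloor$ and using the scaling inequality proves the theorem for large $n$. For the remaining bounded range of $n$, the supporting affine function suffices by (1). ∎

## 7. The obstruction beyond order two

From now on the notation is independent of §§2–6. For a symmetric matrix $V$ write $V[v]=v^\top Vv$.

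The counterexamples are built from functions $V(X)[y]+\mu^{-2}a(X)\cos\mu y_1$. Convexity in $y$ forces the coefficient of the oscillating term, in any approximant, to be small wherever $V$ is small. We arrange that $a$ has this property, but no nearby polynomial does.

**Definition.** A *model of type $(l,k;D,N,M)$*, with $D\ge2$ and $M>N\ge1$, consists of the following data for all small $\lambda,s>0$. The constants $c,C$ are independent of $\lambda$ and $s$.

* A symmetric $k\times k$ matrix polynomial $V(X)$ and a polynomial $p(X)$ on $\mathbb R^l$, both of degree at most $D$, with coefficients bounded by $C$.
* A fixed $h\in C_c^\infty(\mathbb R)$. We put $a(X)=p(X)-\lambda s^Mh(X_1/s)$.
* A curve $\gamma$ in $\mathbb R^l$, defined on a fixed interval, with $|\gamma|\le C$ and $|\gamma^{(m)}|\le Cs^m$ for $1\le m\le N$.
* Distinct nodes $t_0,\dots,t_N$ in this interval, and vectors $e_0,\dots,e_N\in\mathbb R^k$ with first coordinate $1$ and $|e_i|\le C$. These do not depend on $s$.

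Let $w_i=\prod_{m\ne i}(t_i-t_m)^{-1}$ be the weights of the $N$th divided difference. We require, for all $X$ and $v$,
$$|a(X)|\,v_1^2\le CV(X)[v],\qquad V(X)\ge c_\lambda(\operatorname{tr}V(X))\,I,\tag{M1}$$
with $c_\lambda>0$ independent of $s$. We also require
$$\Big|\sum_iw_i\,p(\gamma(t_i))\Big|\ge c\lambda s^M,\qquad\sum_i|w_i|\,V(\gamma(t_i))[e_i]\le C\lambda^{3/2}s^M.\tag{M2}$$

**Lemma 9.** *There are models of the following types:*

(A) $(1,1;2,1,2)$;

(B) $(2,1;\,2j,\ 2j^2-j+1,\ 2j^2)$, *for every integer* $j\ge2$;

(C) $(2,2;2,5,10)$.

*Proof.* Throughout, write $t=X_1/s$.

**(A)** Take $V=X^2$, $p=\lambda sX$, $h(t)=t$ on $[-1,1]$, $\gamma(t)=st$, and nodes $0,\lambda^2$. Then (M1) follows from $|t-h(t)|\le Ct^2$. The two sums in (M2) equal $\lambda s^2$ and $\lambda^2s^2$.

**(B)** Put $b=X_2-X_1^j$, and take
$$V=b^2+X_2^{2j},\qquad p=\lambda s^{j-1}X_1X_2^{2j-1},\qquad\gamma(t)=(st,s^jt^j).$$
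Let $h(t)=t^N$ on $[-1,1]$, and let $t_i=i\lambda^2$. On the curve, $p=\lambda s^Mt^N$ and $V=s^Mt^M$. The first sum in (M2) is therefore $\lambda s^M$, and the second is at most $C\lambda^{2(M-N)}s^M$.

For large $|X|$ we have $V\ge c|X|^{2j}$, which gives (M1) there. For bounded $X$, write
$$a/\lambda=s^{j-1}X_1\big(X_2^{2j-1}-(X_2-b)^{2j-1}\big)+s^M(t^N-h(t)).$$
Since $2j-2\ge j$, the first term is bounded by $C(|b||X_2|^j+b^2)\le CV$. The second is bounded by $Cs^Mt^M=C(X_2-b)^{2j}\le CV$.

**(C)** Write $X=(st,s^5z)$, and put
$$b_1=zv_1-v_2,\qquad b_2=tv_1-zv_2,\qquad b_3=(t+11)v_2-6(t+1)v_1.$$
Take
$$V[v]=s^{10}\big(b_1^2+b_2^2+\lambda b_3^2+\lambda^2(1+t^2+z^2)|v|^2\big),\qquad p=\lambda s^5X_2.$$
The coefficients are bounded because $s^5t=s^4X_1$ and $s^5z=X_2$. Let $h(t)=\sqrt t$ on $[1/4,16]$, and note that $a=\lambda s^{10}(z-h(t))$. Let $\gamma(t)=(st,s^5\sqrt t)$ on $[1,10]$. The six nodes are $m^2$ and $m^2+\sqrt\lambda$ for $m=1,2,3$, and $e_i=(1,\sqrt{t_i})$.

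Put $\pi(y)=(y-1)(y-2)(y-3)$. At $X=\gamma(t_i)$ and $v=e_i$ we have $b_1=b_2=0$ and $b_3=\pi(\sqrt{t_i})=O(\sqrt\lambda)$. Thus $V[e_i]\le C\lambda^2s^{10}$, while $|w_i|\le C\lambda^{-1/2}$. Also, the fifth derivative of $\sqrt t$ is positive on $[1,10]$. This proves (M2).

The second inequality in (M1) follows from the last term of $V$. For the first we may take $v=(1,y)$. Put $\beta=|b_1|+|b_2|$. Since $\lambda\beta\le\lambda^2+\beta^2$, it suffices to prove
$$|z-h(t)|\le C(\beta+b_3^2).\tag{10}$$
We have
$$z=y+b_1,\qquad t=y^2+(yb_1+b_2),\qquad b_3=\pi(y)+(y-6)(yb_1+b_2).$$
In particular, $|z-h(t)|\le|y|+\beta+C$. Fix a large constant $C_0$.

* If $|y|\ge C_0$ and $\beta\le|y|/2$, then $|b_3|\ge|y|^3/4$, and (10) follows.
* If $|y|\le C_0$ and $\beta\le1$, use that $y=h(y^2)$ near the zeros of $\pi$. This gives
$$|z-h(t)|\le|y-h(y^2)|+C\beta\le C(\pi(y)^2+\beta)\le C(b_3^2+\beta).$$
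* In all other cases $\beta\ge c(1+|y|)$, and (10) follows. ∎

Fix a model. Multiplying $V$ by a constant, assume $|a|v_1^2\le V[v]$. Fix $\varepsilon>0$, $R>0$, and a cube $U\subset\mathbb R^l$ with centre $x_0$. Let $\chi\ge0$ be smooth, supported in $U$, and equal to $1$ on a concentric cube $U'$. Put
$$s=n^{-\varepsilon},\qquad\mu=s^{-N/2},\qquad X=n(x-x_0),$$
and define, for $x\in\mathbb R^l$ and $y\in\mathbb R^k$,
$$u_{U,n}(x,y)=n^{-D}\chi(x)\big(V(X)[y]+\mu^{-2}a(X)\cos\mu y_1\big).\tag{11}$$

**Lemma 10.** *Let $\lambda$ be fixed and small enough. There are $\Lambda_U,c_U>0$, independent of $n$, such that the following hold for all large $n$.*

(a) *On $\{|y|\le R\}$, the function $\Lambda_U|x|^2+u_{U,n}$ is convex, and $\|u_{U,n}\|_{C^2}\le\Lambda_U$.*

(b) *If $P\in\mathcal P_n$ is convex in $y$ on $U'\times[-2,2]^k$, then $\sup|P-u_{U,n}|\ge c_Un^{-D}s^M$ on this set.*

*Proof.* (a) As functions of $x$, $W=n^{-D}\chi V$ and $A=n^{-D}\chi a$ are bounded in $C^2(\mathbb R^l)$ uniformly in $n$, because $D,M\ge2$. Let $Q=\operatorname{tr}W$. The functions $Q\pm A$ and $Q\pm W_{im}$ are nonnegative, so Glaeser's inequality gives
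$$|\nabla A|+|\nabla W_{im}|\le C_U\sqrt Q.$$
By (M1), the second derivative of $u_{U,n}$ in a direction $(\xi,v)$ is therefore at least
$$c_\lambda Q|v|^2-C_U\sqrt Q\,|\xi||v|-C_U|\xi|^2\ge-\Lambda_U|\xi|^2.$$
The $C^2$ bound is clear.

(b) Let $E$ be $n^D$ times the supremum, and put $H(X,y)=n^DP(x,y)-V(X)[y]$. For $x\in U'$ and $y\in[-2,2]^k$,
$$|H-\mu^{-2}a\cos\mu y_1|\le E,\qquad D_{e_i}^2H\ge-2V[e_i],\tag{12}$$
where the derivatives act on $y$.

Fix $\Psi\in C_c^\infty((-1,1)^k)$ of integral one, and let
$$\Theta=\mu^{-2N}D_{e_0}^2\cdots D_{e_N}^2(\Psi\cos\mu y_1)=(-1)^{N+1}\mu^2\Psi\cos\mu y_1+O(\mu).$$
Then $\alpha=\mu^{-2}\int\Theta\cos\mu y_1\,dy$ tends to $\pm\frac12$. Define
$$b(X)=\alpha^{-1}\int H(X,y)\,\Theta(y)\,dy.$$
This is a polynomial of degree at most $n$. By (12), on the cube $n(U'-x_0)$,
$$|b-a|\le C\mu^2E.\tag{13}$$

For each $i$ we can write $\Theta=D_{e_i}^2\Theta_i$, with $|\Theta_i|\le C$ and $\Theta_i$ supported in $[-1,1]^k$. Fix a nonnegative $\Psi_1\in C_c^\infty((-2,2)^k)$ equal to $1$ on $[-1,1]^k$. Integrating by parts and using (12), we get
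$$|b|\le C\int|D_{e_i}^2H|\,\Psi_1\,dy\le C\int\big(D_{e_i}^2H+4V[e_i]\big)\Psi_1\,dy\le C\big(V[e_i]+E\big).\tag{14}$$
In the last step we moved the derivatives onto $\Psi_1$ and used $|H|\le V[e_i]+E$. The constant in (14) does not depend on $\lambda$.

By (13), the polynomial $b-p$ is bounded by $C(\mu^2E+s^M)$ on $n(U'-x_0)$. By Bernstein's inequality, its derivatives of order at most $N$ are bounded by $C_U(\mu^2E+s^M)$ at the points of $\gamma$. The chain rule and the mean value theorem for divided differences give
$$\Big|\sum_iw_i\,(b-p)(\gamma(t_i))\Big|\le C_Us^N(\mu^2E+s^M)=C_U(E+s^{M+N}).$$
Together with (14) and (M2), this yields
$$c\lambda s^M\le C\lambda^{3/2}s^M+C_{\lambda,U}E+C_Us^{M+N}.$$
Fix $\lambda$ with $C\sqrt\lambda\le c/2$. Since $s\to0$, we obtain $E\ge c_Us^M$ for large $n$. ∎

## 8. Proofs of Theorems 2 and 3

After a translation and a dilation, assume $[-2,2]^d\subset K\subset(R-1)B$. This changes $\omega_3(f,1/n;K)$ by at most a constant factor.

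Take a model with $l+k\le d$. All functions below are independent of the remaining $d-l-k$ variables. Choose disjoint cubes $U_1,U_2,\dots\subset[-1,1]^l$, and put
$$f=|x|^2+\sum_{\nu\ge1}a_\nu\,u_{U_\nu,n_\nu},\qquad0<a_\nu\le2^{-\nu}/\Lambda_{U_\nu},$$
where the $n_\nu$ are large and increasing. By Lemma 10(a), $f\in C^2(K)$ is convex.

If $P\in\mathcal P_{n_\nu}$ is convex on $K$, set the unused variables to zero and apply Lemma 10(b) to $(P-|x|^2)/a_\nu$. Since the cubes are disjoint, this gives
$$E^c_{n_\nu}(f;K)\ge a_\nu\,c_{U_\nu}\,n_\nu^{-D-\varepsilon M}.\tag{15}$$

**Proof of Theorem 2.** Use model (A) with $\varepsilon=1/3$, so that $\mu=n^{1/6}$. In (11), the term containing $h$ is bounded by $C_Un^{-2}s^2\mu^{-2}=C_Un^{-3}$. The other terms are bounded in $C^3$ uniformly in $n$. Hence
$$\omega_3(u_{U,n},1/n;K)\le C_Un^{-3}.$$
Choose $a_1,n_1,a_2,n_2,\dots$ in this order, requiring $a_\nu\Lambda_{U_\nu}\le2^{-\nu}n_{\nu-1}^{-3}$, with $n_0=1$. The terms of $f$ before the $\nu$th are smooth, and the terms after it have total uniform norm at most $n_\nu^{-3}$. Therefore
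$$\omega_3(f,1/n_\nu;K)\le B_\nu n_\nu^{-3},$$
where $B_\nu$ is determined before $n_\nu$ is chosen. The right side of (15) is $a_\nu c_{U_\nu}n_\nu^{-8/3}$. Taking $n_\nu$ so large that $a_\nu c_{U_\nu}\log n_\nu>\nu B_\nu$ completes the proof. ∎

**Proof of Theorem 3.** Choose a model with $D<r<N$. Model (C) serves for $2<r<5$ and $d\ge4$. The models (B) serve for $r>4$ and $d\ge3$, because the intervals $(2j,\,2j^2-j+1)$, $j\ge2$, cover $(4,\infty)$. Put
$$\varepsilon=\frac{r-D}{M-r+Nr/2},\qquad\text{so that}\qquad\mu^r=n^{-D}s^M(n/s)^r.$$
In particular, $1\le\mu\le n/s$. Differentiating (11), and interpolating each term when $r\notin\mathbb N$, we get on $\{|y|\le R\}$
$$\|u_{U,n}\|_{C^r}\le C_U\big(\mu^{r-2}+n^{-D}s^M\mu^{-2}(n/s)^r\big)=2C_U\mu^{r-2}.$$

Let $\mu_\nu$ correspond to $n_\nu$. Take $a_\nu=a_\nu'\mu_\nu^{2-r}$, where $a_\nu'>0$ is small in terms of $\nu$ and $U_\nu$ only. Then $f\in C^r(K)$. Since
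$$\mu^{2-r}n^{-D}s^M=\mu^2(s/n)^r=n^{-r+\varepsilon(N-r)},$$
(15) gives
$$E^c_{n_\nu}(f;K)\ge a_\nu'\,c_{U_\nu}\,n_\nu^{-r+\varepsilon(N-r)}.$$
Taking each $n_\nu$ large enough proves the theorem for any positive
$$\sigma(r)<\frac{(N-r)(r-D)}{M-r+Nr/2}.$$
For large $r$ use model (B) with $j=\lfloor r^{2/3}\rfloor$. Then $D=o(r)$ and $N\sim M\sim2r^{4/3}$, so this bound tends to $2$. ∎

## References

1. A. Bondarenko, A. Prymak, I. Shevchuk, *Convex polynomial approximation on the unit ball*, arXiv:2611.21329 (2026).
2. M. Dubiner, *The theory of multi-dimensional polynomial approximation*, J. Anal. Math. 67 (1995), 39–116.
3. G. Glaeser, *Racine carrée d'une fonction différentiable*, Ann. Inst. Fourier 13 (1963), 203–210.
4. Y. K. Hu, D. Leviatan, X. M. Yu, *Convex polynomial and spline approximation in $C[-1,1]$*, Constr. Approx. 10 (1994), 31–64.
5. J. S. Kaire, A. Prymak, *Whitney-type estimates for convex functions*, arXiv:2311.00912.
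6. K. A. Kopotun, *Pointwise and uniform estimates for convex approximation of functions by algebraic polynomials*, Constr. Approx. 10 (1994), 153–178.
7. K. A. Kopotun, D. Leviatan, A. Prymak, I. A. Shevchuk, *Uniform and pointwise shape preserving approximation by algebraic polynomials*, Surv. Approx. Theory 6 (2011), 24–74.
8. O. Maizlish, A. Prymak, *Convex polynomial approximation in $\mathbb R^d$ with Freud weights*, arXiv:1408.2131.
9. A. S. Shvedov, *Orders of coapproximation of functions by algebraic polynomials*, Mat. Zametki 29 (1981), 117–130.
10. A. S. Shvedov, *Coconvex approximation of functions of several variables by polynomials*, Math. USSR-Sb. 43 (1982), 515–526.
11. D. R. Wilhelmsen, *A Markov inequality in several dimensions*, J. Approx. Theory 11 (1974), 216–220.
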